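# A short proof of the integration theorem for regular Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcalde Cuesta and Hector proved that a regular Poisson manifold is integrable if its structural groupoid is a Lie groupoid and two further hypotheses hold. We give a direct proof that needs neither further hypothesis. The symplectic groupoid is defined by explicit formulas, and its symplectic form is locally the differential of an explicit 1-form. The verification rests on one Stokes identity and one ordinary differential equation. The same identity gives the converse.

## 1. Introduction

### The theorem

Let $(M,\Lambda)$ be a regular Poisson manifold of dimension $n$, Hausdorff and second countable. Write $\mathcal F$ for its symplectic foliation, $k$ for the dimension of the leaves, $\sigma$ for the leafwise symplectic form, and $\nu^*$ for the conormal bundle of $\mathcal F$. Our signs are $i_{X_f}\sigma=-df|_{T\mathcal F}$ and $\{f,g\}=X_fg$.

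As usual, the arrow space of a Lie groupoid need not be Hausdorff. Source and target are $\alpha$ and $\beta$, and the product $m(g,g')=gg'$ is defined when $\beta(g)=\alpha(g')$. A *symplectic integration* of $M$ is a Lie groupoid over $M$ with a symplectic form $\eta$ such that $m^*\eta=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$ and $\alpha$ is a Poisson map.

Let $T$ be a local transversal to $\mathcal F$ through $x$. Let $D:S^2\times T\to M$ be a smooth map such that each $D(\cdot,y)$ is a sphere in a leaf, based at $y$. The differential at $x$ of the area function
$$y\longmapsto\int_{S^2}D(\cdot,y)^*\sigma$$
is an element of $T_x^*T=\nu_x^*$, called a *period*. The periods at $x$ form a group $\mathcal P_x$ (see Lemma 3). Put $\mathcal P=\bigcup_x\mathcal P_x$.

The *structural groupoid* is the bundle of groups $\mathcal G=\nu^*/\mathcal P$. One says that $\mathcal G$ *is a Lie groupoid* if it has a Lie groupoid structure for which $\nu^*\to\mathcal G$ is a submersion.

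**Theorem.** *For a regular Poisson manifold $M$, the following are equivalent.*

- **(a)** *$\mathcal G$ is a Lie groupoid.*
- **(b)** *Some neighbourhood of the zero section of $\nu^*$ contains no nonzero period.*
- **(c)** *$M$ has a symplectic integration with connected, simply connected source fibres.*
- **(d)** *$M$ has a symplectic integration.*

### Previous results

The main theorem of Alcalde Cuesta and Hector [AH] is (a)⇒(c) under two additional hypotheses: every vanishing cycle of $\mathcal F$ is trivial, and $M$ is "transversally complete". It extends the aspherical case of Dazord and Hector [DH]. The implication (d)⇒(a) is the obstruction theorem of [AH]. Their construction uses a theorem on the sheaf cohomology of submersions, principal bundles with structure groupoid, partial connections, foliated spectral sequences, and the characterization of symplectic groupoids by complete dual pairs.

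The strongest known result is due to Crainic and Fernandes. They proved a general integrability theorem for Lie algebroids [CF1] and identified the monodromy groups of a regular Poisson manifold with the groups $\mathcal P_x$ [CF2]. This gives the criterion above without additional hypotheses. Their groupoid is the leaf space of a foliation on a Banach manifold of paths. Its symplectic form comes from infinite-dimensional reduction, following Cattaneo and Felder [CaF], or from the theorem of Mackenzie and Xu [MX].

The most elementary related construction I know is Meinrenken's [M]. He integrates transitive Lie algebroids using ordinary paths and indicates the extension to regular algebroids. To obtain the Theorem that way, one must carry out the extension, identify the monodromy groups with the periods, and then construct the symplectic form.

### What is new

The contribution is the proof. It builds the groupoid, its charts and its symplectic form together, using two observations.

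1. Give a leafwise path a conormal covector at its initial point. Such pairs carry an explicit 1-form $\vartheta$ that is additive under products and changes by $d(\text{area})$ under homotopies (Lemma 1). So $d\vartheta$ descends to the quotient as a closed multiplicative form.
2. A single ODE turns arbitrary paths in Euclidean space into leafwise paths (Lemma 2). It supplies both the charts and the transition maps.

Sections 2 and 3 contain the whole proof of (a)⇒(b)⇒(c), and hence of the main theorem of [AH]. They use no Lie algebroids, infinite-dimensional manifolds, sheaves or spectral sequences. They quote no integrability theorem, not even the smoothness of the homotopy groupoid of $\mathcal F$. Section 4 proves the converse implications. Section 5 recovers the sufficient condition of [AH] for a Hausdorff integration and shows that it is not necessary.

Several ideas are borrowed. The quotient of decorated paths is modelled on the path construction of prequantum bundles [I, C]; see [B, M] for algebroid versions. Up to sign, $\vartheta$ is the Liouville form of [CaF], evaluated on special cotangent paths. Symplectic finite-dimensional families of cotangent paths appear in [CM].

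## 2. Leafwise paths

### Conventions

Let $I=[0,1]$. A *path* is a smooth map $\gamma$ from $I$ into a leaf, constant near $0$ and near $1$. The constant path at $x$ is written $x$.

A *homotopy* from $\gamma^0$ to $\gamma^1$ is a smooth map $h(\epsilon,t)$ from $I^2$ into a leaf. It equals $\gamma^i(t)$ for $\epsilon$ near $i$, and it is constant near $t=0$ and near $t=1$.

A *family* of such objects depends smoothly on a parameter $u$ in a finite-dimensional manifold, possibly with boundary. For families, "near" is locally uniform in $u$. Fix a smooth $\rho:I\to I$ equal to $0$ near $0$ and to $1$ near $1$.

Foliation charts are diffeomorphisms $(b,y):O\to\mathbb R^k\times\mathbb R^{n-k}$ with plaques $y=\text{const}$. A normal or conormal field along a plaque is *parallel* if its $y$-components are constant. This defines the flat Bott connection along each leaf. Write
$$\gamma^*:\nu^*_{\gamma(1)}\to\nu^*_{\gamma(0)}$$
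for parallel transport. It depends only on the homotopy class of $\gamma$ and is smooth in families. We will use the following fact:

$$\text{in a family of paths or homotopies }f_u,\text{ the normal class of }\partial_uf_u\text{ is parallel along }f_u.\tag{1}$$

Indeed, in a foliation chart $y\circ f_u$ locally depends on $u$ alone.

We also use the coordinate formula for the differential of a 2-form $\omega$, pulled back by a map $f$ of three variables:
$$d\omega(\partial_1f,\partial_2f,\partial_3f)=\partial_1\,\omega(\partial_2f,\partial_3f)-\partial_2\,\omega(\partial_1f,\partial_3f)+\partial_3\,\omega(\partial_1f,\partial_2f).\tag{2}$$

### Pairs and their 1-form

Choose any 2-form $\omega$ on $M$ that restricts to $\sigma$ on the leaves. Then $d\omega$ restricts to zero on the leaves.

For a homotopy $h$ with initial point $x$, define $v(h)\in\nu_x^*$ by
$$\langle v(h),Z\rangle=\iint_{I^2}d\omega\big(Z(\epsilon,t),\partial_\epsilon h,\partial_th\big)\,d\epsilon\,dt.$$
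Here $Z$ is a normal vector at $x$, and $Z(\epsilon,t)\in T_{h(\epsilon,t)}M$ represents its parallel transport along $h$. The choice of representative does not matter, because $d\omega$ vanishes on leaves. The covector $v(h)$ is smooth in families.

A *pair* is $z=(\gamma,\xi)$, where $\gamma$ is a path and $\xi\in\nu^*_{\gamma(0)}$. Put $\alpha(z)=\gamma(0)$ and $\beta(z)=\gamma(1)$. The *product* of composable pairs is
$$(\gamma,\xi)(\gamma',\xi')=(\gamma\gamma',\ \xi+\gamma^*\xi'),$$
where $\gamma\gamma'$ means $\gamma$ followed by $\gamma'$. A *homotopy of pairs* from $(\gamma^0,\xi^0)$ to $(\gamma^1,\xi^1)$ is a homotopy $h$ from $\gamma^0$ to $\gamma^1$ such that
$$\xi^1=\xi^0+v(h).$$

A family of pairs $z_u=(\gamma_u,\xi_u)$ defines a 1-form $\vartheta(z)$ on its parameter manifold:
$$\vartheta(z)(\partial_u)=\langle\xi_u,\partial_u\gamma_u(0)\rangle+\int_0^1\omega(\partial_u\gamma_u,\partial_t\gamma_u)\,dt.\tag{3}$$

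**Lemma 1.**

1. *If $h_u$ is a family of homotopies of pairs from $z^0_u$ to $z^1_u$, then*
$$\vartheta(z^1)-\vartheta(z^0)=dA,\qquad\text{where } A(u)=\iint_{I^2}\sigma(\partial_\epsilon h_u,\partial_th_u)\,d\epsilon\,dt.$$
2. *For composable families, $\vartheta(zz')=\vartheta(z)+\vartheta(z')$.*
3. *If all paths of a family lie in one leaf, then $d\vartheta(z)=\alpha^*\sigma-\beta^*\sigma$.*

*Proof.* 1. Apply (2) to $h$ in the variables $(u,\epsilon,t)$ and integrate over $I^2$. By (1), the left side gives $\langle v(h_u),\partial_u\gamma^0_u(0)\rangle$. The last term gives zero, since $\partial_\epsilon h=0$ at $t=0,1$. Hence
$$\langle\xi^1-\xi^0,\partial_u\gamma^0(0)\rangle=\partial_uA-\int_0^1\omega(\partial_u\gamma^1,\partial_t\gamma^1)\,dt+\int_0^1\omega(\partial_u\gamma^0,\partial_t\gamma^0)\,dt.$$

2. The integral in (3) is additive under concatenation. By (1), $\langle\gamma^*\xi',\partial_u\gamma(0)\rangle=\langle\xi',\partial_u\gamma'(0)\rangle$.

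3. The first term of (3) vanishes. Apply (2) to $\gamma$ in the variables $(u,u',t)$, where $u,u'$ are two parameters. The left side is zero, and integration in $t$ gives the claim. ∎

### Deforming paths and homotopies

Fix a foliation chart $(b,y):O\to\mathbb R^k\times\mathbb R^{n-k}$. For a path ending in $O$, put
$$\kappa(\gamma)=\big(\gamma(0),\,b(\gamma(1))\big)\in M\times\mathbb R^k.$$

**Lemma 2.**

1. *Every path $\gamma$ ending in $O$ belongs to a family $(\gamma_w)_{w\in W}$ with $\kappa(\gamma_w)=w$, where $W$ is an open neighbourhood of $\kappa(\gamma)$. If $\gamma$ is constant, we may take $\gamma_{(x,b(x))}=x$ whenever $(x,b(x))\in W$.*
2. *Let $\gamma^0_u,\gamma^1_u$ be families of paths ending in $O$, with $\kappa(\gamma_u^0)=\kappa(\gamma^1_u)$. Then every homotopy $h$ from $\gamma^0_{u_0}$ to $\gamma^1_{u_0}$ extends, for $u$ near $u_0$, to a family of homotopies from $\gamma^0_u$ to $\gamma^1_u$.*

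*Proof.* Embed $M$ in a Euclidean space $\mathbb R^N$, and let $Q_p:\mathbb R^N\to T_p\mathcal F$ be the orthogonal projection. We use two operations.

*Solving.* Given $x\in M$ and $c:I\to\mathbb R^N$, solve
$$\dot p(t)=Q_{p(t)}\,c(t),\qquad p(0)=x.$$
The solution stays in the leaf of $x$. If $c=\dot\gamma$ and $x=\gamma(0)$ for a path $\gamma$, the solution is $\gamma$. When the data depend smoothly on parameters, so does the solution, and existence on all of $I$ is an open condition.

*Shifting.* Suppose $t_0<1$ and $p(t)\in O$ for $t\ge t_0$. Fix a smooth $\chi$ equal to $0$ near $[0,t_0]$ and to $1$ near $1$. To *shift $p$ to $b'\in\mathbb R^k$*, add $\chi(t)\big(b'-b(p(1))\big)$ to the $b$-coordinate of $p(t)$ for $t\ge t_0$. The result stays in the same leaf, and its endpoint has coordinates $(b',y(p(1)))$. Nothing changes if $b(p(1))=b'$.

For part 1, let $w=(x,b')$ be near $\kappa(\gamma)$. Solve with $c=\dot\gamma$ from $x$, then shift to $b'$. This defines $\gamma_w$.

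For part 2, write $\kappa(\gamma_u^0)=(x_u,b_u)$. For each $\epsilon$, solve from $x_u$ with
$$c=\partial_t\Big[h(\epsilon,\cdot)+(1-\rho(\epsilon))(\gamma^0_u-\gamma^0_{u_0})+\rho(\epsilon)(\gamma^1_u-\gamma^1_{u_0})\Big],$$
and call the solution $p_u(\epsilon,t)$. It equals $h$ when $u=u_0$, and it equals $\gamma^i_u$ when $\epsilon$ is near $i$.

Choose $t_0<1$ such that $h$ is constant for $t\ge t_0$. By compactness, for $u$ near $u_0$ the map $p_u$ is defined on $I^2$ and takes values in $O$ for $t\ge t_0$. The curve $\epsilon\mapsto p_u(\epsilon,1)$ lies in $O$ and in one leaf. A leaf meets $O$ in countably many plaques, so the $y$-coordinate of this curve is constant.

Now shift every $p_u(\epsilon,\cdot)$ to $b_u$. The endpoint becomes independent of $\epsilon$, and nothing changes for $u=u_0$ or for $\epsilon$ near $0$ or $1$. ∎

The next lemma translates the definition of periods into this language.

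**Lemma 3.** *We have $\mathcal P_x=\{v(h): h\text{ is a homotopy from the constant path }x\text{ to itself}\}$, and this is a countable group. Every period lies on a smooth local section of $\nu^*$ with values in $\mathcal P$.*

*Proof.* Such an $h$ is a sphere based at $x$, constant near its base point. By Lemma 2(2), it extends to a family $h_u$ of such spheres, based at the points $u\in M$ near $x$. Lemma 1(1), for the pairs $(u,0)$ and $(u,v(h_u))$, says that
$$v(h_u)=d_uA.$$
Restricting to transversals shows that each $v(h_u)$ is a period.

Conversely, take a map $D$ as in Section 1. Precompose its spheres with a smooth degree-one map $I^2\to S^2$ that collapses a neighbourhood of $\partial I^2$ to the base point. This gives a family $h_y$ with the same area function. By Lemma 1(1), the period of $D$ at $x$ is $v(h_x)$.

Finally, let $L$ be the leaf of $x$. A normal vector $Z$ at $x$ extends to a parallel field on the universal cover of $L$, and $\langle v(h),Z\rangle$ is the integral of $i_Zd\omega$ over the lifted sphere. This 2-form is closed. Indeed, locally $Z$ is a constant combination of the $\partial/\partial y_j$, and $d\,i_Zd\omega=\mathcal L_Zd\omega$ vanishes on plaques because $d\omega$ does. So $\mathcal P_x$ is a homomorphic image of the countable group $\pi_2(L,x)$. ∎

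## 3. Proof of the integration theorem

**(a)⇒(b).** The submersion $\nu^*\to\mathcal G$ has countable fibres, so it is a local diffeomorphism. It is therefore injective near each point of the zero section. Since it identifies each period with the zero covector at the same point, (b) follows.

We now prove **(b)⇒(c)**. Hypothesis (b) is first used in Step 4.

### Step 1. The groupoid

The covector $v(h)$ is additive when homotopies are stacked, and it changes sign when a homotopy is reversed. So homotopy of pairs is an equivalence relation. Define
$$\Gamma=\{\text{pairs}\}/\text{homotopy}.$$

If $h$ and $h'$ are concatenated in the $t$-direction, and $h$ starts at the path $\gamma$, then $v(hh')=v(h)+\gamma^*v(h')$. So the product descends to $\Gamma$.

The usual homotopies for reparametrization, associativity, units and inverses factor through an interval, and hence have $v=0$. Thus $\Gamma$ is a groupoid over $M$, with
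$$1_x=[x,0],\qquad[\gamma,\xi]^{-1}=[\bar\gamma,-\bar\gamma^*\xi],$$
where $\bar\gamma$ is the reversed path. Since $[\gamma,\xi]=[\gamma(0),\xi]\,[\gamma,0]$, cancellation and Lemma 3 give
$$[\gamma,\xi]=[\gamma,\xi']\iff\xi'-\xi\in\mathcal P.\tag{4}$$

### Step 2. Local models

Each family $(\gamma_w)_{w\in W}$ from Lemma 2(1) gives a *model*
$$E=\{(w,\xi):\ w=(x,b')\in W,\ \xi\in\nu^*_x\}.$$
This is an open subset of $\nu^*\times\mathbb R^k$, so it has dimension $2n$. It parametrizes the family of pairs $z^E=(\gamma_w,\xi)$. Put
$$\varphi_E=[z^E]:E\to\Gamma,\qquad\eta_E=d\vartheta(z^E).$$
The images of the maps $\varphi_E$ cover $\Gamma$.

**Lemma 4.** *Let $z_u$ be a family of pairs with $[z_{u_0}]=\varphi_E(e_0)$. Near $u_0$ there is a smooth map $f$ into $E$ such that*
$$f(u_0)=e_0,\qquad[z_u]=\varphi_E(f(u)),\qquad d\vartheta(z)=f^*\eta_E.$$

*Proof.* Write $z_u=(\delta_u,\xi_u)$ and $w(u)=\kappa(\delta_u)$. Choose a homotopy of pairs from $z_{u_0}$ to $z^E_{e_0}$. By Lemma 2(2), it extends to a family of homotopies $h_u$ from $\delta_u$ to $\gamma_{w(u)}$. Set
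$$f(u)=\big(w(u),\ \xi_u+v(h_u)\big).$$
The first two properties hold by construction, and the third follows from Lemma 1(1). ∎

### Step 3. The models are symplectic

**Lemma 5.** *The form $\eta_E$ is symplectic, and $\alpha:E\to M$ is a Poisson submersion.*

*Proof.* The map $\alpha$ is the projection to $x$, so it is a submersion. Fix a point of $E$ with source $x$ and target $x'$.

In a foliation chart around $x$, formula (3) reads $\vartheta(z^E)=\sum_j\xi_j\,dy_j+\tau$, where $\tau$ is pulled back from $W$. Hence for a vertical vector $\mu\in\nu_x^*$,
$$i_\mu\eta_E=\alpha^*\mu.\tag{5}$$

Let $H=(d\alpha)^{-1}(T_x\mathcal F)$. This is the tangent space to the preimage of a plaque. Over that plaque all paths lie in one leaf, so Lemma 1(3) gives
$$\eta_E|_H=\alpha^*\sigma-\beta^*\sigma.\tag{6}$$
Since $b\circ\beta$ is the coordinate $b'$ of $E$, the map
$$(d\alpha,d\beta):H\to T_x\mathcal F\oplus T_{x'}\mathcal F$$
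is onto, and its kernel consists of the vertical vectors.

Suppose $i_X\eta_E=-\alpha^*a$ for some $a\in T^*_xM$. Evaluating on vertical vectors and using (5) gives $X\in H$. Evaluating on $H$ and using (6) then gives
$$d\beta(X)=0,\qquad i_{d\alpha(X)}\sigma=-a|_{T_x\mathcal F}.$$
If $a=0$, then $X$ is vertical, and so $X=0$ by (5). Thus the exact form $\eta_E$ is nondegenerate. If $a=df$, we get $d\alpha(X_{f\circ\alpha})=X_f$. Thus $\alpha$ is Poisson. ∎

### Step 4. Gluing

Suppose $\varphi_E(w,\xi)=\varphi_E(w',\xi')$. Comparing endpoints gives $w=w'$, and then $\xi'-\xi\in\mathcal P$ by (4). So **(b) makes each $\varphi_E$ locally injective.**

Take as charts the injective restrictions of the maps $\varphi_E$ to open sets. Apply Lemma 4 to the family $z^{E'}$ of a second chart. It shows that each transition map $\varphi_E^{-1}\varphi_{E'}$ has open domain, is smooth, and pulls $\eta_E$ back to $\eta_{E'}$.

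Hence $\Gamma$ is a manifold, and the forms $\eta_E$ glue to a form $\eta$. By Lemma 5, $\eta$ is symplectic and $\alpha$ is a Poisson submersion. Moreover:

- Every family of pairs $z$ gives a smooth map $[z]$ into $\Gamma$ with $[z]^*\eta=d\vartheta(z)$, by Lemma 4.
- Every smooth map into $\Gamma$ is locally of this form, because the charts are.

Units, inverses and products of families are families. So the unit map and inversion are smooth, $\beta$ is a submersion, and multiplication is smooth.

On the manifold of composable arrows, represent $\mathrm{pr}_1$ and $\mathrm{pr}_2$ locally by families $z$ and $z'$. Lemma 1(2) gives
$$m^*\eta=d\vartheta(zz')=d\vartheta(z)+d\vartheta(z')=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta.$$
Therefore **$(\Gamma,\eta)$ is a symplectic integration of $M$.**

### Step 5. The source fibres

Fix $x\in M$. For a pair $z=(\gamma,\xi)$ with source $x$, the curve
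$$s\longmapsto\big[\gamma(s\rho(\cdot)),\,s\xi\big],\qquad s\in I,$$
joins $1_x$ to $[z]$ in $\alpha^{-1}(x)$. So this fibre is connected.

Lift this curve to the universal cover of the fibre, starting at a fixed point over $1_x$. Call the endpoint $\ell(z)$. By homotopy lifting, $\ell$ is continuous along every family of pairs with source $x$.

Let $h$ be a homotopy of pairs from $z=(\gamma,\xi)$ to $z'$. Then
$$s\longmapsto\big(h(s,\cdot),\ \xi+v(h^s)\big),\qquad h^s(\epsilon,t)=h(s\rho(\epsilon),t),\tag{7}$$
is a family of mutually homotopic pairs running from $z$ to $z'$. Along it, $\ell$ is continuous with values in a discrete set. Hence $\ell(z)=\ell(z')$.

So $\ell$ descends to a section of the universal cover. This section is continuous, because the charts are families. Hence the fibre is simply connected, and (c) is proved. ∎

**Remark.** The customary topological requirements on $\Gamma$ are automatic. If $g_j$ converges to both $g$ and $g'$ in $\alpha^{-1}(x)$, then the constant sequence $g_jg_j^{-1}=1_x$ converges to $gg'^{-1}$, so $g=g'$. Thus the source fibres are Hausdorff. Since they are connected, $\Gamma$ is the union of the powers of a second countable open neighbourhood of the units. Multiplication is open, so $\Gamma$ is second countable.

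## 4. The converse implications

The implication (c)⇒(d) is trivial.

**(b)⇒(a).** By (b), the projection $\nu^*\to\mathcal G$ is locally injective. By Lemma 3, two local inverses differ near each point by translation by a smooth local section of $\mathcal P$. So the local inverses form an atlas. The group operations are smooth because they lift to those of $\nu^*$.

**(d)⇒(b).** Let $(\Sigma,\Omega)$ be a symplectic integration. We use the following basic properties of symplectic groupoids [CDW].

- The units form a Lagrangian submanifold, so $\dim\Sigma=2n$.
- For a 1-form $a$ on $M$, the vector field $Y$ defined by $i_Y\Omega=-\beta^*a$ is tangent to the $\alpha$-fibres and left-invariant. It projects under $\beta$ to the leafwise field $X$ with $i_X\sigma=a|_{T\mathcal F}$.

By left invariance, integral curves of $Y$ exist as long as their projections do. This also holds when $a$ depends on time.

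Given a pair $z=(\gamma,\xi)$, let $\xi(t)$ be the parallel transport of $\xi$ along $\gamma$, and put
$$a(t)=\omega(\dot\gamma(t),\cdot)-\xi(t).$$
Extending $a(t)$ to a time-dependent 1-form, we obtain a unique curve $g:I\to\Sigma$ with
$$g(0)=1_{\gamma(0)},\qquad\beta\circ g=\gamma,\qquad i_{\dot g}\Omega=-\beta^*a(t).$$
Set $\Phi(z)=g(1)$. This is smooth in families. For a family, (1) and (3) give
$$\int_0^1\Omega(\partial_ug,\partial_tg)\,dt=\int_0^1\langle a(t),\partial_u\gamma\rangle\,dt=-\vartheta(z)(\partial_u).$$
Apply (2) to the closed form $\Omega$ in the variables $(u,u',t)$, and integrate in $t$. Since the units are Lagrangian, we obtain
$$\Phi(z)^*\Omega=d\vartheta(z).\tag{8}$$

Now let $v(h)\in\mathcal P_x$ be as in Lemma 3, and take a model $E$ built on the constant path $x$. After shrinking $W$, Lemma 2(2) extends $h$ to a family of homotopies $h_w$ from $\gamma_w$ to itself. Formula (7), applied to $h_w$ and $(\gamma_w,\xi)$, gives a family $z$ of pairs parametrized by $E\times I$.

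Put $F=\Phi(z):E\times I\to\Sigma$. By (8) and Lemma 1(1),
$$F^*\Omega=\mathrm{pr}_E^*\eta_E.$$
The form $\eta_E$ is nondegenerate by Lemma 5, which did not use (b). Since $\dim E=\dim\Sigma$, each $F(\cdot,s)$ is a local diffeomorphism. The vector $\partial_sF$ is $\Omega$-orthogonal to the image of its differential, so $\partial_sF=0$. Comparing $s=0$ and $s=1$ gives
$$\Phi(x,v(h))=\Phi(x,0).$$

Thus the map $\nu^*\to\Sigma$ sending $\xi\in\nu^*_{x'}$ to $\Phi(x',\xi)$ identifies each period with the zero covector at the same point. Near $0_x$ this map is injective, because it is the restriction of the local diffeomorphism $F(\cdot,0)$ to the pairs with constant path. This gives (b) and completes the proof of the Theorem. ∎

## 5. The Hausdorff property

We use two standard facts. A Lie groupoid over $M$ is Hausdorff if and only if its set of units is closed [dHL, §2]. All vanishing cycles of $\mathcal F$ are trivial if and only if the homotopy groupoid of $\mathcal F$ is Hausdorff [DH]. In that case, within a family of paths, a limit of null-homotopic loops is a null-homotopic loop.

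**Proposition.** *Suppose $\mathcal G$ is a Lie groupoid. If $\Gamma$ is Hausdorff, so is $\mathcal G$. If $\mathcal G$ is Hausdorff and all vanishing cycles are trivial, then $\Gamma$ is Hausdorff.*

*Proof.* The groupoid $\mathcal G$ is Hausdorff exactly when $\mathcal P$ is closed in $\nu^*$. By (4), $\mathcal P$ is the preimage of the units under the smooth map $\nu^*\to\Gamma$ sending $\xi\in\nu_x^*$ to $[x,\xi]$. This proves the first statement.

For the second, let $g=[\gamma,\xi]$ be a limit of units. In a chart, $\gamma$ is a limit of null-homotopic loops, so it is null-homotopic. Hence $g=[x,\xi']$ for some $\xi'$. In a chart around $g$ built on the constant path $x$, the units are the pairs $(x',\xi'')$ with constant path and $\xi''\in\mathcal P$. As $\mathcal P$ is closed, $g$ is a unit. ∎

This recovers the sufficient condition for a Hausdorff integration in [AH]. That paper also states that a Hausdorff integration forces all vanishing cycles to be trivial. This assertion fails, even for the source-simply-connected integration.

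**Example.** Foliate $M=\mathbb R^3\setminus\{0\}$ by the planes $y=\text{const}$, and take
$$\omega=R^{-1}\,dx_1\wedge dx_2,\qquad R=x_1^2+x_2^2+y^2.$$
The unit circle in the leaf $y=0$ is a nontrivial vanishing cycle. The leaves are aspherical, so $\mathcal P=0$. We claim that $\Gamma$ is Hausdorff.

Let units $[\gamma_j,\xi_j]$ converge in a chart to $[\gamma,\xi]$. If $\gamma$ is null-homotopic, the limit is a unit, as in the proof above. Otherwise $\gamma$ lies in $y=0$ and has winding number $r\ne0$. For large $j$, the null-homotopic loop $\gamma_j$ then lies at a height $y_j\neq0$, with $y_j\to0$.

Let $\theta$ be the polar angle. On a plane $y\ne0$, the form $i_{\partial_y}d\omega=-2yR^{-2}dx_1\wedge dx_2$ has the smooth primitive $(y/R-1/y)\,d\theta$. Since $\xi_j=v(h_j)$ for a homotopy $h_j$ from a constant path to $\gamma_j$, Stokes' theorem gives
$$|\langle\xi_j,\partial_y\rangle|=\frac{2\pi|r|}{|y_j|}+O(|y_j|)\longrightarrow\infty.$$
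This contradicts $\xi_j\to\xi$. So the units are closed, and $\Gamma$ is Hausdorff.
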